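\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic,parskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\cS}{\mathcal S}
\newcommand{\obj}{\mathrm{Obj}}
\newcommand{\opt}{\mathrm{Opt}}
\newcommand{\rel}{\mathrm{Rel}}
\newcommand{\val}{\mathrm{Val}}

\begin{document}
\title{State-Dependent Pricing in Shared Vehicle Systems:\\ Beating the Static Barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shared vehicle systems are commonly modeled as closed queueing networks, in which optimal pricing is a control problem with exponentially many states. For $m$ vehicles and $n$ stations, Banerjee, Freund and Lykouris showed that static prices earn an $m/(m+n-1)$ fraction of the optimum. Elmachtoub and Shi recently raised this to $m/(m+d-1)$, where $d=\min\{m,n\}$, and proved that static prices cannot guarantee more. In the worst case this fraction tends to $1/2$.

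We give a polynomial-time \emph{state-dependent} policy that earns an $m/(m+(1-c)(d-1))$ fraction of the optimum, for a very small absolute constant $c>0$, on every network and for every concave objective. The guarantee exceeds $1/2$ by a constant, and this remains true with exponential travel times. We also prove that approximating the optimal value is APX-hard, even for throughput. Thus, unless $\mathrm{NP}\subseteq\mathrm{BPP}$, the best factor to which the optimum can be efficiently approximated lies strictly between $1/2$ and $1$.
\end{abstract}

\section{Introduction}

In a bike-, scooter- or car-sharing system, every ride that is sold also moves a vehicle. A price quoted at one station therefore changes what can later be sold at the others. The standard model of this effect is a closed queueing network with $m$ vehicles and $n$ stations, in which the platform may choose each origin--destination price as a function of where all the vehicles are. Since there are exponentially many configurations, one looks for an efficiently computable policy that earns a guaranteed fraction of the optimal long-run reward.

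Banerjee, Freund and Lykouris~\cite{BFL}, extending Waserhole and Jost~\cite{WJ}, proved that \emph{static} prices, which ignore the configuration, earn an $m/(m+n-1)$ fraction for every concave objective. Elmachtoub and Shi~\cite[Theorem 2]{ES} then determined the exact worst case for static prices:
\begin{equation}\label{eq:static}
\frac{m}{m+d-1},\qquad d=\min\{m,n\}.
\end{equation}
To our knowledge, no efficient policy of any kind was known to guarantee more on general networks. We ask whether \eqref{eq:static} is a limit of efficient computation or only of static prices.

\subsection{Outline of the Results}

In Section~\ref{sec:main} we study the model with instantaneous rides, which is the setting of the main theorem of~\cite{BFL}. We give a randomized polynomial-time algorithm whose policy earns at least a fraction
\[
\frac{m}{m+(1-c)(d-1)}\;>\;\frac12+\frac c4
\]
of the optimum, for an absolute constant $c>0$ (Theorem~\ref{thm:main}). This improves on \eqref{eq:static} for all $m,n\ge2$. Our proof gives $c=10^{-16}$, so the result is qualitative: it shows that the barrier can be crossed uniformly in $m$, $n$ and the network, and we claim no practical gain.

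In Section~\ref{sec:travel} we allow exponential travel times and obtain the ratio $1/2+c/5$. The best universal ratio for static prices is again $1/2$~\cite[Theorem 1]{ES}.

One would most like a ratio of $1-\varepsilon$ for every $\varepsilon>0$. In Section~\ref{sec:hard} we show that the optimal value admits no such approximation scheme unless $\mathrm P=\mathrm{NP}$.

\subsection{Technical Contributions}

The earlier guarantees use only the average flows and availabilities of the optimal policy. We also use the fluctuations of its flows. The argument has three steps.
\begin{enumerate}
\item Any policy keeps the number of vehicles in a set of stations bounded. To do so it must vary its flow rates across the boundary of that set, by an amount we bound from below (Lemma~\ref{lem:cut}).
\item We treat these fluctuations as edge capacities. A path-packing argument then shows that the optimal reward remains attainable in the flow relaxation when the stations' speeds are perturbed, within a subspace of dimension almost $0.9d$ (Lemma~\ref{lem:slack}).
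\item We spend this freedom on spreading the vehicles out. Our policy has an explicit stationary distribution, given by a convex potential that penalizes uneven configurations (Lemma~\ref{lem:perf}).
\end{enumerate}
The optimal policy appears only in the analysis. The algorithm solves linear and convex quadratic programs.

\subsection{Related Work}

The closest work is~\cite{ES}. The relaxation in Section~\ref{ssec:relax} is a restatement of their idea of matching the availabilities of the optimal policy. With travel times, their tight static bound improves those of~\cite{BFL,BS} and holds for general distributions. State-dependent policies have mostly been analyzed asymptotically or on special networks: hub-and-spoke networks~\cite{BBC}, large fleets~\cite{KQ}, and large markets over a finite horizon~\cite{CLJ}. Our pair of results parallels that of Papadimitriou, Pollner, Saberi and Wajc~\cite{PPSW} for online matching, where one can beat $1/2$ against the optimal online policy but cannot approach $1$.

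Several of our tools are borrowed. Prescribing a stationary distribution through partial balance is classical~\cite{Ser}, and was used to design routing policies by Bonald, Jonckheere and Prouti\`ere~\cite{BJP}. Stationary weights defined by a convex conjugate appear in Massouli\'e's work on proportional fairness~\cite{Mas}. We also use the path-packing theorem of Lov\'asz and Cherkassky~\cite{Lov,Che}, isolating cuts~\cite{DJPSY}, and a variant of the coordinate-freezing walk of Lovett and Meka~\cite{LM}.

\section{Preliminaries}

We first define the model. We then describe the relaxation, and a general way to turn its solutions into policies.

\subsection{Basic Setting}

There are $m\ge2$ units (vehicles) and $n\ge2$ nodes (stations). The state space is $\cS_{n,m}=\{x\in\mathbb N_0^n:\sum_ix_i=m\}$, and $e_i$ denotes the $i$th unit vector. Throughout,
\[
d=\min\{m,n\},\qquad \rho=m/d,\qquad D=m+d-1 .
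\]
Customers who want to ride from $i$ to $j$ arrive at Poisson rate $\phi_{ij}$. Pairs with $\phi_{ij}>0$ are called \emph{arcs}. As in~\cite{BFL}, the arcs form a strongly connected graph, and a price is identified with its \emph{quantile}, the probability that a customer accepts it.

A policy chooses quantiles $q_{ij}(x)\in[0,1]$, with $q_{ij}(x)=0$ when $x_i=0$. The state then jumps from $x$ to $x-e_i+e_j$ at rate $\phi_{ij}q_{ij}(x)$. If $X$ has a stationary distribution of this chain, the objective is
\[
\obj_m(q)=\sum_{ij}\phi_{ij}\,\EE\,R_{ij}(q_{ij}(X)).
\]
The \emph{reward curves} $R_{ij}:[0,1]\to\R$ are continuous and concave, with $R_{ij}(0)=0$. Examples are throughput ($R_{ij}(q)=q$), welfare, and revenue under regular valuations~\cite{BFL}. Let $\opt_m$ be the maximum over all policies and all their stationary distributions. We assume $\opt_m>0$, since otherwise serving nobody is optimal.

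Running times are polynomial in $m$, $n$ and the bit length of the data. For claims about running time, and only for those, we take the curves to be piecewise linear with rational data. We evaluate each of our policies at a stationary distribution that we exhibit. Appendix~\ref{app:irr} makes this distribution unique and deals with numerical precision.

For a real vector $g$ indexed by arcs, the \emph{excess} at node $i$ is $\sum_kg_{ki}-\sum_jg_{ij}$. We call $g$ a \emph{circulation} if every excess is zero.

\subsection{The Availability Relaxation}\label{ssec:relax}

For $u\in\R_+^n$ define
\[
\Phi(u)=\max\Big\{\sum_{ij}u_i\phi_{ij}R_{ij}(q_{ij})\;:\;q_{ij}\in[0,1],\ (u_i\phi_{ij}q_{ij})_{ij}\text{ is a circulation}\Big\}.
\]
Thus $\Phi(\one)$ is the elevated flow relaxation of~\cite{BFL}, and $\Phi(u)$ is the same program with node $i$ running at speed $u_i$. In terms of the flows $u_i\phi_{ij}q_{ij}$, each summand is the perspective of a concave function vanishing at zero. Hence $\Phi$ is nonnegative, concave and nondecreasing. For piecewise linear curves, the condition $\Phi(u)\ge z$ is a linear system in $u$ and auxiliary variables. Put
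\[
\mathcal A=\{a\in[0,1]^n:\|a\|_1\le d\},\qquad \rel=\max_{a\in\mathcal A}\Phi(a).
\]

Fix an optimal policy $q^\star$ with its stationary state $X$, and write
\[
\lambda_{ij}(x)=\phi_{ij}q^\star_{ij}(x),\qquad f_{ij}=\EE\,\lambda_{ij}(X),\qquad a^\star_i=\PP[X_i>0].
\]
Then $a^\star\in\mathcal A$, because at most $d$ nodes are occupied at any time. Also $f$ is a circulation, because each $X_i$ has zero mean drift.

\begin{lemma}[from the optimal policy to the relaxation]\label{lem:reweight}
Let $s_{ij}:\cS_{n,m}\to\R_+$ be such that $(\EE[s_{ij}(X)\lambda_{ij}(X)])_{ij}$ is a circulation. If $u_i\ge\EE[s_{ij}(X)\one\{X_i>0\}]$ for every arc $ij$, then
\[
\Phi(u)\ge\sum_{ij}\phi_{ij}\,\EE\big[s_{ij}(X)R_{ij}(q^\star_{ij}(X))\big].
\]
In particular, $s\equiv1$ gives $\rel\ge\Phi(a^\star)\ge\opt_m$.
\end{lemma}
\begin{proof}
Arcs with $u_i=0$ contribute neither flow nor reward. On the other arcs use $q_{ij}=\EE[s_{ij}(X)q^\star_{ij}(X)]/u_i$, which is feasible for $\Phi(u)$. The measure $s_{ij}(X)\one\{X_i>0\}\,d\PP/u_i$ has mass at most one. Put the missing mass on the quantile $0$ and apply Jensen's inequality to $R_{ij}$.
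\end{proof}

\subsection{Policies with a Prescribed Steady State}

For a weight function $w:\mathbb N_0^n\to\R_+$, let $Z_k=\sum_{x\in\cS_{n,k}}w(x)$, and assume these sums are positive. Suppose that $w(y+e_i)=r_i(y)w(y)$ for all $y$ and $i$, where $r(y)\in\R^n_+$. Let $q^y$ be an optimal solution of the program $\Phi(r(y))$. The \emph{policy of $w$} is
\[
q_{ij}(x)=q_{ij}^{\,x-e_i}\qquad\text{when }x_i>0.
\]
In words, a unit is priced according to the positions of the other $m-1$ units.

\begin{lemma}[from the relaxation to a policy]\label{lem:pull}
Suppose $\Phi(r(y))\ge z$ for all $y\in\cS_{n,m-1}$. Then $w/Z_m$ is stationary for the policy $q$ of $w$, and
\[
\obj_m(q)\ge z\,\frac{Z_{m-1}}{Z_m}=\frac{zm}{\EE\sum_i(Y_i+1)r_i(Y)},
\]
where $Y$ has distribution $w/Z_{m-1}$ on $\cS_{n,m-1}$.
\end{lemma}
\begin{proof}
Under $w/Z_m$, the probability flux from $y+e_i$ to $y+e_j$ is $w(y)\,r_i(y)\phi_{ij}q^y_{ij}/Z_m$. For each fixed $y$ this is a circulation, so the total flux is balanced at every state. The reward is $\sum_yw(y)\Phi(r(y))/Z_m\ge zZ_{m-1}/Z_m$. Finally, the double counting used in~\cite{BFL} gives
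\begin{equation}\label{eq:count}
mZ_m=\sum_{x\in\cS_{n,m}}\sum_ix_iw(x)=\sum_{y\in\cS_{n,m-1}}w(y)\sum_i(y_i+1)r_i(y),
\end{equation}
which is the stated equality.
\end{proof}

For $w(x)=\prod_ia_i^{x_i}$ we have $r(y)=a$ for every $y$. We call the resulting policy the \emph{static policy of $a$}. The next lemma recovers the guarantee \eqref{eq:static} of~\cite{ES}, with a gain when $a$ is fractional.

\begin{lemma}[static policies]\label{lem:static}
For nonzero $a\in\mathcal A$, the static policy of $a$ earns at least
\[
\frac{m\,\Phi(a)}{m-1+(\|a\|_1+\|a\|_2^2)/2}\;\ge\;\frac mD\,\Phi(a).
\]
\end{lemma}
\begin{proof}
Equation \eqref{eq:count} with $m-1$ units gives $(m-1)Z_{m-1}\le(m-2+\|a\|_1)Z_{m-2}$, so $Z_{m-2}/Z_{m-1}\ge1/2$. Hence $\EE Y_i\ge\PP[Y_i>0]=a_iZ_{m-2}/Z_{m-1}\ge a_i/2$, and
\[
\EE\sum_i(Y_i+1)a_i=m-1+\|a\|_1-\sum_i(1-a_i)\EE Y_i\le m-1+\tfrac12(\|a\|_1+\|a\|_2^2).
\]
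Now apply Lemma~\ref{lem:pull}.
\end{proof}

\section{A State-Dependent Approximation Framework}\label{sec:main}

We first show that the optimal policy leaves slack in the relaxation. We then build a policy that uses this slack, and finally give the algorithm and its guarantee.

Throughout, $H$ is a set of $d$ nodes and $L=[n]\setminus H$. When $m\ge n$, the set $L$ is empty. When $m<n$, the algorithm will choose $H$ to carry almost all of the availability. We write $\Phi(u,b)$ for the value of $\Phi$ at the vector equal to $u$ on $H$ and to $b$ on $L$.

\subsection{Slack in the Optimal Policy}

Define the \emph{fluctuation} of an arc as $\Delta_{ij}=\EE|\lambda_{ij}(X)-f_{ij}|$. For $C\subseteq[n]$, let $f(\partial C)$ and $\Delta(\partial C)$ be the sums over arcs with exactly one end in $C$, and let $N_C=\sum_{i\in C}X_i$.

\begin{lemma}[every cut fluctuates]\label{lem:cut}
For every $C\subseteq[n]$, we have $f(\partial C)\le(2\,\EE N_C+1)\,\Delta(\partial C)$.
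\end{lemma}
\begin{proof}
Let $I$ and $O$ be the total rates into and out of $C$ in state $X$. Both have mean $\varphi=f(\partial C)/2$. Let $p_k=\PP[N_C=k]$. Flux balance for the event $\{N_C\le k\}$ gives $\EE[I\one\{N_C=k\}]=\EE[O\one\{N_C=k+1\}]$ for every integer $k$. Therefore
\[
\varphi\,|p_k-p_{k+1}|\le\EE\big[|I-\varphi|\one\{N_C=k\}\big]+\EE\big[|O-\varphi|\one\{N_C=k+1\}\big].
\]
Summing over $k\in\mathbb Z$ yields $2\varphi\max_kp_k\le\Delta(\partial C)$. Adding an independent uniform $[0,1]$ variable to $N_C$ gives a nonnegative variable with density at most $\max_kp_k$. Hence $\EE N_C+\frac12\ge1/(2\max_kp_k)$, and the claim follows.
\end{proof}

We now regard each arc as an undirected edge of capacity $\Delta_{ij}$, and use the following theorem in its fractional form.

\begin{theorem}[Lov\'asz~\cite{Lov}, Cherkassky~\cite{Che}]\label{thm:LC}
Consider an undirected graph with capacities $\Delta\ge0$ and a set $T$ of terminals. For $s\in T$ let $\kappa_s=\min\{\Delta(\partial C):C\cap T=\{s\}\}$. There are nonnegative weights on paths joining distinct terminals such that no edge carries more than its capacity and, for every $s\in T$, the paths ending at $s$ have total weight $\kappa_s$.
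\end{theorem}

\begin{lemma}[fluctuations absorb most imbalances]\label{lem:halve}
Let $T\subseteq[n]$ with $|T|\le3d$. Let $U$ be the space of arc vectors $g$ that vanish where $f$ does and have zero excess outside $T$, with the norm $\|g\|=\max_{f_{ij}>0}|g_{ij}|/f_{ij}$. There are a subspace $U'\subseteq U$ of codimension at most $0.11d$ and a linear map $\psi$ such that, for all $g\in U'$, the vector $g+\psi(g)$ is a circulation and
\[
|\psi_{ij}(g)|\le1.5\cdot10^5\,\rho\,\|g\|\,\Delta_{ij}\qquad\text{for every arc }ij.
\]
\end{lemma}
\begin{proof}
We halve the number of terminals six times. Let $M_t=201\rho(3^t-1)$. For $t=0,\dots,6$ we construct a subspace $U_t$ of codimension at most $td/100$, a set $T_t$ of size at most $3d/2^t$, and a linear map $\psi^t$. For $g\in U_t$, the vector $g+\psi^t(g)$ will have zero excess outside $T_t$, and $|\psi^t_{ij}(g)|\le M_t\|g\|\Delta_{ij}$. Start with $U_0=U$, $T_0=T$ and $\psi^0=0$.

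Given step $t$, define $\kappa_s$ with respect to the terminals $T_t$, and let $C_s$ be an inclusion-minimal set attaining $\kappa_s$. These sets are pairwise disjoint. Indeed, cut functions satisfy
\[
\Delta(\partial(C_s\setminus C_{s'}))+\Delta(\partial(C_{s'}\setminus C_s))\le\Delta(\partial C_s)+\Delta(\partial C_{s'}),
\]
so $C_s\setminus C_{s'}$ also attains $\kappa_s$. It follows that $\sum_s\EE N_{C_s}\le m=\rho d$, and at most $d/100$ terminals have $\EE N_{C_s}>100\rho$.

Let $\mathrm{ex}_s(g)$ be the excess of $g+\psi^t(g)$ at $s$. Define $U_{t+1}\subseteq U_t$ by requiring $\mathrm{ex}_s(g)=0$ at the terminals with $\EE N_{C_s}>100\rho$. At any other terminal, $\mathrm{ex}_s(g)$ equals the net flow into $C_s$, because $s$ is the only terminal in $C_s$. By Lemma~\ref{lem:cut},
\[
|\mathrm{ex}_s(g)|\le\|g\|\big(f(\partial C_s)+M_t\Delta(\partial C_s)\big)\le(201\rho+M_t)\|g\|\,\kappa_s .
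\]
On $U_{t+1}$, the final bound therefore holds for every $s\in T_t$.

Take the paths of Theorem~\ref{thm:LC}. Split $T_t$ into two sides so as to maximize the weight of the paths that join different sides. Each $s$ is an end of such crossing paths of total weight at least $\kappa_s/2$, since otherwise moving $s$ would increase the weight. Let $T_{t+1}$ be the smaller side. From each $s$ on the other side, send the signed amount $\mathrm{ex}_s(g)$ along its crossing paths, in proportion to their weights. If $\kappa_s=0$, there is nothing to send.

This flow is linear in $g$ and removes all excess outside $T_{t+1}$. Each crossing path is used by one terminal only, so the flow on arc $ij$ has absolute value at most $2(201\rho+M_t)\|g\|\Delta_{ij}$. Adding it to $\psi^t$ gives $\psi^{t+1}$, because $3M_t+402\rho=M_{t+1}$.

Finally, let $\psi=\psi^6$, and obtain $U'$ from $U_6$ by requiring zero excess on $T_6$. The codimension is at most $0.06d+3d/64<0.11d$, and $M_6=146328\rho$.
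\end{proof}

\begin{lemma}[a large subspace of free perturbations]\label{lem:slack}
Let $b^\star_k=\min\{1,2a^\star_k\}$ for $k\in L$. There is a subspace $V\subseteq\{v\in\R^H:\sum_iv_i=0\}$ of dimension at least $0.89d-2$ such that
\[
\Phi(\one-v,b^\star)\ge\opt_m\qquad\text{for all $v\in V$ with }\|v\|_\infty\le10^{-6}/\rho .
\]
\end{lemma}
\begin{proof}
Let $T=H\cup\{k:a^\star_k>1/2\}$, so that $|T|\le3d$. We extend each $v\in\R^H$ linearly to all nodes. On $T\setminus H$ set $v_k=0$. From $k\notin T$, run the backward walk that steps from $l$ to $j$ with probability $f_{jl}/\sum_{j'}f_{j'l}$, and let $v_k$ be the expected value of $v$ at the first node of $T$ visited. Use the value $0$ if $k$ carries no flow or the walk never reaches $T$.

The extension does not increase $\|v\|_\infty$, and $v_k\sum_jf_{jk}=\sum_jv_jf_{jk}$ for $k\notin T$. Since $f$ is a circulation, the vector $g_{ij}=v_if_{ij}$ lies in the space $U$ of Lemma~\ref{lem:halve}, and $\|g\|\le\|v\|_\infty$. Restrict $v$ to the subspace on which $g\in U'$, which has codimension at most $0.11d$.

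Let $\xi_{ij}(x)$ be the sign of $\lambda_{ij}(x)-f_{ij}$, minus its stationary mean. Then $|\xi_{ij}|\le2$, $\EE\,\xi_{ij}(X)=0$ and $\EE[\xi_{ij}(X)\lambda_{ij}(X)]=\Delta_{ij}$. With the convention $0/0=0$, set
\[
s_{ij}(x)=1-v_i-\frac{\psi_{ij}(g)}{\Delta_{ij}}\,\xi_{ij}(x).
\]
The quantity $\sum_{ij}\phi_{ij}\EE[s_{ij}(X)R_{ij}(q^\star_{ij}(X))]-\opt_m$ is linear in $v$. Define $V$ by requiring that it vanish and that $\sum_{i\in H}v_i=0$. This costs at most two more dimensions.

Now let $v\in V$ with $\|v\|_\infty\le10^{-6}/\rho$. We check the hypotheses of Lemma~\ref{lem:reweight}. First, $|s_{ij}-1|\le(1+3\cdot10^5\rho)\|v\|_\infty\le1$, so $0\le s_{ij}\le2$. Second, the reweighted flow is $f-g-\psi(g)$, a circulation. Third, for $i\in T$ we have $\EE[s_{ij}(X)\one\{X_i>0\}]\le\EE\,s_{ij}(X)=1-v_i$, which equals $b^\star_i$ when $i\in T\setminus H$. For $i\notin T$ the same expectation is at most $2a^\star_i=b^\star_i$. Lemma~\ref{lem:reweight} gives the claim.
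\end{proof}

\subsection{Pricing via a Convex Potential}

Fix the parameters
\[
\theta=10^{-12},\qquad\sigma^2=\rho(1+\rho),\qquad\eta=\theta/\sigma^2,\qquad\gamma=20\theta/\rho .
\]
Since $\rho\ge1$, they satisfy $\sigma^2\ge2$, $\eta\le\gamma$, $20\theta\le\gamma\sigma\le29\theta$ and $D\le d\sigma^2$. Given a target $z>0$ and a vector $b\in[0,1]^L$ with $\Phi(\one,b)\ge z$, define
\begin{align*}
\mathcal K_b&=\Big\{v\in\R^H:\ \|v\|_\infty\le\gamma,\ \sum_iv_i=0,\ \Phi(\one-v,b)\ge z\Big\},\\
\Gamma_b(y)&=\max_{v\in\mathcal K_b}\Big(\langle y,v\rangle-\frac{\|v\|_2^2}{2\eta}\Big),\qquad y\in\R^H .
\end{align*}
The set $\mathcal K_b$ is compact and convex, and contains $0$. So $\Gamma_b\ge0$, $\Gamma_b(0)=0$, and $\Gamma_b$ is $\gamma$-Lipschitz. All Lipschitz constants refer to the $\ell_1$ norm. Our policy is the policy of
\[
w_b(x)=\exp\Big(-\Gamma_b(x_H)+\frac\eta2\sum_{i\in H}x_i\Big)\prod_{k\in L}b_k^{x_k}.
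\]
Roughly, it raises the speed that $\Phi$ assigns to nodes with few units and lowers it at crowded nodes, as far as this is possible without falling below the target $z$.

We measure the strength of the potential on a test vector $G\in\mathbb N_0^H$ with independent geometric coordinates: $\PP[G_i=k]=(1-\zeta)\zeta^k$, where $\zeta=\rho/(1+\rho)$. Each coordinate has mean $\rho$ and variance $\sigma^2$. Lemma~\ref{lem:width} shows that $\EE\,\Gamma_{b^\star}(G)$ is large. Lemma~\ref{lem:transfer} relates $G$ to the steady state of our policy, and Lemma~\ref{lem:perf} turns a large potential into a performance bound.

\begin{lemma}[from slack to a large potential]\label{lem:width}
If $z\le\opt_m$ and $d\ge100$, then $\Phi(\one,b^\star)\ge z$ and $\EE\,\Gamma_{b^\star}(G)\ge0.42\,\theta d$.
\end{lemma}
\begin{proof}
The first claim is Lemma~\ref{lem:slack} with $v=0$. The subspace $V$ of that lemma has dimension at least $0.86d$. Let $p=(G-\rho\one)/\sigma$. If $\omega\in V$ and $\|\omega\|_\infty\le20$, then $\theta\omega/\sigma\in\mathcal K_{b^\star}$, and so
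\begin{equation}\label{eq:omega}
\Gamma_{b^\star}(G)\ge\theta\big(\langle p,\omega\rangle-\tfrac12\|\omega\|_2^2\big).
\end{equation}

Let $\tilde p_i=\min\{p_i,9\}-\EE\min\{p_i,9\}$. Then $\EE\tilde p_i^2\le1$, and $|\tilde p_i|\le10$ because $p_i>-1$. Using $(t-9)_+\le t^2/36$ and the geometric fourth moment $\EE p_i^4=9+\sigma^{-2}$, we get $\EE(p_i-\tilde p_i)^2\le9.5/36^2<0.01$.

Number the nodes of $H$ as $1,\dots,d$ and start from $\omega^0=0$. Call a coordinate \emph{frozen} once its absolute value is at least $10$. Let $P_i$ be the orthogonal projection onto the vectors of $V$ that vanish on the frozen coordinates of $\omega^{i-1}$, and set
\[
\omega^i=\omega^{i-1}+\tilde p_iP_ie_i .
\]
A step moves each coordinate by at most $10$, and frozen coordinates never move. So $\omega=\omega^d$ lies in $V$ and has $\|\omega\|_\infty\le20$.

Let $\chi=\sum_i\EE(P_i)_{ii}\le d$. The projection $P_i$ depends only on $p_1,\dots,p_{i-1}$, and all the $p_i$ and $\tilde p_i$ are centered. Hence the cross terms vanish, and
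\[
\EE\langle p,\omega\rangle=\chi\,\EE[p_1\tilde p_1],\qquad\EE\|\omega\|_2^2=\chi\,\EE\tilde p_1^2\le d .
\]
In particular, the expected number of frozen coordinates of $\omega$ is at most $d/100$. The ranges of the $P_i$ decrease, so $\chi\ge\EE\operatorname{tr}P_{d+1}\ge\dim V-d/100\ge0.85d$. The right side of \eqref{eq:omega} therefore has expectation
\[
\tfrac12\theta\chi\big(1-\EE(p_1-\tilde p_1)^2\big)\ge0.495\cdot0.85\,\theta d>0.42\,\theta d.\qedhere
\]
\end{proof}

\begin{lemma}[the steady state is nearly geometric]\label{lem:transfer}
Suppose $d\ge10^{15}$ and $\|b\|_1\le\theta d$. Let $Y$ have distribution $w_b/Z_{m-1}$ on $\cS_{n,m-1}$. Then every $\ell$-Lipschitz function $\Lambda$ on $\mathbb N_0^H$ satisfies
\[
\EE\Lambda(Y_H)\ge\EE\Lambda(G)-10^{-4}\ell\sigma d .
\]
\end{lemma}
\begin{proof}
Choose $i_0\in H$ with $\EE Y_{i_0}\le\rho$. Let $Y'$ and $G'$ be $Y_H$ and $G$ with coordinate $i_0$ set to zero. This changes each of the two expectations by at most $\ell\rho\le\ell\sigma$.

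Put $\alpha=20\theta$, so that $\gamma m=\alpha d$. On $\cS_{n,m-1}$, the exponential factor in $w_b$ lies in $[e^{-\alpha d},e^{\alpha d}]$. Counting only the states with $x_L=0$ gives $Z_{m-1}\ge e^{-\alpha d}\binom{m+d-2}{d-1}$. A state with $Y'=y$ is determined by $x_L$, and has $\|x_L\|_1\le m-1-\|y\|_1$. Therefore
\[
\PP[Y'=y]\le\frac{e^{2\alpha d}\,\zeta^{\|y\|_1-(m-1)}}{\binom{m+d-2}{d-1}}\prod_{k\in L}\frac1{1-\zeta b_k}.
\]
If $L\ne\emptyset$, then $\zeta=1/2$, so the product is at most $e^{\|b\|_1}\le e^{\alpha d}$. Since $\PP[G'=y]=(1-\zeta)^{d-1}\zeta^{\|y\|_1}$, we obtain
\[
\frac{\PP[Y'=y]}{\PP[G'=y]}\le\frac{e^{3\alpha d}}B,\qquad B=\binom{m+d-2}{d-1}(1-\zeta)^{d-1}\zeta^{m-1}.
\]
Here $B$ is the probability that a binomial variable with parameters $m+d-2$ and $d/(m+d)$ equals its mode $d-1$. By Markov's inequality, this variable is below $2d$ with probability at least $1/2$. So $B\ge1/(4d)\ge e^{-\alpha d}$, and the likelihood ratio is at most $e^{4\alpha d}$.

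Let $\mu=\EE\Lambda(G')$. Jensen's inequality and Lemma~\ref{lem:mgf} in Appendix~\ref{app:mgf} give
\[
\frac{\sqrt\alpha}{\ell\sigma}\big(\mu-\EE\Lambda(Y')\big)\le\ln\EE\exp\Big(\frac{\sqrt\alpha}{\ell\sigma}\big(\mu-\Lambda(Y')\big)\Big)\le4\alpha d+2\alpha d .
\]
The total error is at most $\ell\sigma(6\sqrt\alpha\,d+2)\le10^{-4}\ell\sigma d$.
\end{proof}

\begin{lemma}[from a large potential to a better policy]\label{lem:perf}
Suppose $d\ge10^{15}$, $\|b\|_1\le0.005\,\theta d$ and $\EE\,\Gamma_b(G)\ge0.39\,\theta d$. Then the policy of $w_b$ earns at least $zm/(D-0.01\,\theta d)$.
\end{lemma}
\begin{proof}
Write $\Gamma=\Gamma_b$. Fix $y\in\cS_{n,m-1}$, and let $v=v(y)$ attain $\Gamma(y_H)$. We claim that for $i\in H$,
\[
v_i\le\Gamma(y_H+e_i)-\Gamma(y_H)\le v_i+\eta/2 .
\]
The lower bound follows by using $v$ again. For the upper bound, strong concavity shows that any $v'\in\mathcal K_b$ has value at most $\Gamma(y_H)-\|v'-v\|_2^2/(2\eta)$ at $y_H$. Passing to $y_H+e_i$ adds $v'_i$, and $\max_t(t-t^2/(2\eta))=\eta/2$.

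The ratios of $w_b$ thus satisfy $r_k(y)=b_k$ on $L$, and on $H$
\[
1-v_i\le e^{-v_i}\le r_i(y)\le e^{-v_i+\eta/2}\le1-v_i+\eta/2+4\gamma^2 .
\]
The lower bound and the monotonicity of $\Phi$ give $\Phi(r(y))\ge z$, so Lemma~\ref{lem:pull} applies. The upper bound, together with $\sum_iv_i=0$ and $b_k\le1$, gives
\begin{equation}\label{eq:sum}
\sum_i(y_i+1)r_i(y)\le D+D\Big(\frac\eta2+4\gamma^2\Big)+\|b\|_1-\langle y_H,v\rangle\le D+0.506\,\theta d-\langle y_H,v\rangle .
\end{equation}

It remains to bound the mean of the last term. Let $\Lambda(y_H)=2\Gamma(y_H)-2\Gamma(y_H/2)$, which is $3\gamma$-Lipschitz. Using $v$ in the program for $\Gamma(y_H/2)$ shows that $\langle y_H,v\rangle\ge\Lambda(y_H)$. The vectors of $\mathcal K_b$ sum to zero, so $\Gamma(G/2)\le\frac\eta8\|G-\rho\one\|_2^2$, whose mean is $\theta d/8$. Hence $\EE\Lambda(G)\ge(0.78-0.25)\theta d$. By Lemma~\ref{lem:transfer} and $3\gamma\sigma\le87\theta$,
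\[
\EE\langle Y_H,v(Y)\rangle\ge\EE\Lambda(Y_H)\ge0.52\,\theta d .
\]
Substituting into \eqref{eq:sum} and applying Lemma~\ref{lem:pull} completes the proof.
\end{proof}

\subsection{The Approximation Guarantee}

Algorithm~\ref{alg} finds $H$ and $b$ without knowing the optimal policy. If its search fails, then $\opt_m$ is noticeably smaller than $\rel$, and a static policy is already good enough. Along with its policy, the algorithm returns a lower bound $\val$ on what that policy earns. We set
\[
\varepsilon=10^{-15}=10^{-3}\theta,\qquad\delta=\varepsilon/4 .
\]

\begin{algorithm}[h]
\caption{Pricing via a Convex Potential}\label{alg}
\begin{algorithmic}[1]
\REQUIRE number of units $m$, arrival rates $\phi_{ij}$, reward curves $R_{ij}$.
\STATE If $d<10^{15}$, solve the control problem exactly and return an optimal policy, with $\val=\opt_m$.
\STATE Compute $\rel$ and a maximizer $\hat a\in\mathcal A$. Set $z=(1-\delta d/D)\,\rel$.
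\STATE If $m\ge n$, set $H=[n]$. If $m<n$, let $a$ minimize $\|a\|_2^2$ over $\{a\in\mathcal A:\Phi(a)\ge z\}$, and let $H$ index its $m$ largest coordinates; if $\|a\|_2^2\le(1-\varepsilon)m$, return the static policy of $a$, with $\val=zm/(D-2\delta d)$.
\STATE Draw $N=n^2$ independent copies $G^1,\dots,G^N$ of $G$. Maximize $\frac1N\sum_t\Gamma_b(G^t)$ over $b\in[0,1]^L$ with $\|b\|_1\le4\varepsilon d$ and $\Phi(\one,b)\ge z$.
\STATE If this program is feasible and has value at least $0.405\,\theta d$, round each $b_k$ up to a positive multiple of $\varepsilon/n$ and return the policy of $w_b$, with $\val=zm/(D-2\delta d)$.
\STATE Otherwise return the static policy of $\hat a$, with $\val=\rel\cdot m/D$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}[approximation guarantee for state-dependent pricing]\label{thm:main}
Let $c=10^{-16}$. For any objective with concave reward curves, Algorithm~\ref{alg} runs in expected polynomial time and returns a policy $\widetilde q$ whose prices in any given state can be computed in polynomial time. With probability at least $1-2^{-n}$,
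\[
\obj_m(\widetilde q)\ \ge\ \val\ \ge\ \frac{m}{m+(1-c)(\min\{m,n\}-1)}\,\opt_m .
\]
\end{theorem}
\begin{proof}
\emph{Running time.} In Step 1 there are at most $(m+n)^d$ states and $d$ is bounded, so the usual linear program over stationary probabilities and fluxes has polynomial size. Step 2 is a linear program, and Step 3 is a convex quadratic program. So is Step 4, jointly in $b$ and one vector $v^t\in\mathcal K_b$ per sample. A price of the policy of $w_b$ requires evaluations of $\Gamma_b$ and $\Phi$, which are programs of the same kinds (see Appendix~\ref{app:irr} for precision). From now on, $d\ge10^{15}$.

\emph{Sampling error.} For a fixed $b$, the sum $\sum_t\Gamma_b(G^t)$ is a $\gamma$-Lipschitz function of $Nd$ geometric variables. Lemma~\ref{lem:mgf} with $t=\pm10^{-4}$ and $\gamma\sigma\le29\theta$ gives
\[
\PP\Big[\Big|\frac1N\sum_t\Gamma_b(G^t)-\EE\,\Gamma_b(G)\Big|>0.015\,\theta d\Big]\le2e^{-3\cdot10^{-8}Nd}.
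\]
Take a union bound over $b^\star$ and the at most $(n/\varepsilon)^n$ possible rounded vectors, keeping those with $\Phi(\one,b)\ge z$. With probability at least $1-2^{-n}$, none of them has a larger error. We assume this event.

\emph{The algorithm stops in Step 3 or Step 5.} In Step 3 we have $d=m$, and Lemma~\ref{lem:static} shows that the policy earns at least $zm/(D-\varepsilon d/2)=\val$. In Step 5, rounding up can only increase $\Gamma_b$. So the rounded vector has $\EE\,\Gamma_b(G)\ge0.39\,\theta d$ and $\|b\|_1\le5\varepsilon d=0.005\,\theta d$. By Lemma~\ref{lem:perf}, the policy again earns at least $\val$. In both cases,
\[
\val=\frac{m(D-\delta d)}{D(D-2\delta d)}\,\rel\ge\frac m{D-\delta d}\,\rel\ge\frac m{D-\delta d}\,\opt_m .
\]

\emph{The algorithm reaches Step 6.} We claim that $\opt_m<z$. Suppose not. We first show that $\|b^\star\|_1\le4\varepsilon d$, which is trivial if $m\ge n$.

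If $m<n$, then $a^\star$ is feasible in Step 3. Since $a$ is the point of least norm in a convex set containing $a^\star$, we have $\langle a^\star,a\rangle\ge\|a\|_2^2>(1-\varepsilon)m$. Let $h$ be the $m$th largest coordinate of $a$, and let $A=\sum_{k\in L}a_k$. Since $\|a\|_1\le m=|H|$, we have $A\le\sum_{i\in H}(1-a_i)$, and hence
\[
\varepsilon m>m-\|a\|_2^2=\sum_{i\in H}(1-a_i)(1+a_i)-\sum_{k\in L}a_k^2\ge(1+h)A-hA=A .
\]
It follows that $\sum_{i\in H}a^\star_i\ge\langle a^\star,a\rangle-A\ge(1-2\varepsilon)m$. Thus $\sum_{k\in L}a^\star_k\le2\varepsilon m$ and $\|b^\star\|_1\le4\varepsilon d$.

By Lemma~\ref{lem:width}, $b^\star$ is then feasible in Step 4, with value at least $(0.42-0.015)\theta d$. The algorithm would have stopped in Step 5, which proves the claim. By Lemma~\ref{lem:static}, the returned policy earns at least
\[
\val=\frac mD\,\rel=\frac m{D-\delta d}\,z\ge\frac m{D-\delta d}\,\opt_m .
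\]

In every case the ratio is at least $m/(D-\delta d)$. The theorem follows because $D-\delta d\le m+(1-\delta)(d-1)$ and $\delta>2c$.
\end{proof}

The polynomial in Step 1 has enormous degree. If that step returns the static policy of $\hat a$ instead, the algorithm solves only programs of modest polynomial size, and it still guarantees the ratio $m/(m+(1-c)d)>1/2+c/4$.

\section{Incorporating Travel Times}\label{sec:travel}

Suppose now that a ride from $i$ to $j$ lasts an exponential time with mean $\tau_{ij}\ge0$. The state also records the number of units on each arc, and $\opt_m$ refers to this larger state space. The bound $1/(2-c)$ in Theorem~\ref{thm:main} does not depend on $n$, so we can model units in transit by adding nodes.

\begin{theorem}[approximation guarantee with travel times]
With exponential travel times, there is an expected polynomial-time algorithm that, with probability at least $1-2^{-n}$, returns a policy earning at least $(1/2+c/5)\,\opt_m$. The policy is randomized, keeps a record of polynomial size, and takes polynomial time per decision.
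\end{theorem}
\begin{proof}
Let $Q=100m/c$. We build an instance without travel times by replacing each arc $ij$ with $\tau_{ij}>0$ by $Q$ new nodes, called \emph{lanes}. Each lane has an arc from $i$ with rate $\phi_{ij}/Q$ and curve $R_{ij}$, and an arc to $j$ with rate $1/\tau_{ij}$ and zero reward.

The optimum of this instance is at least $(1-m/Q)\opt_m$. To see this, keep at most one unit in each lane, and read the numbers of occupied lanes as a state $x$ of the original system. Offer the optimal quantile $q^\star_{ij}(x)$ on exactly $Q-m$ empty lanes of $ij$, and let units leave lanes with quantile $1-m/Q$. On arcs with $\tau_{ij}=0$, use $(1-m/Q)q^\star_{ij}(x)$. Then $x$ follows the optimal chain slowed down by the factor $1-m/Q$. By concavity, the reward rate in each state is at least $1-m/Q$ times the original one.

Conversely, any policy for the new instance can be run in the original system. Assign each arriving customer a uniformly random lane of her arc, and quote that lane's price. Record each lane as a first-in-first-out queue with a clock. If the unit at the head is still traveling, the clock rings when it arrives. If it has already arrived, the clock is simulated at rate $1/\tau_{ij}$. At each ring the head unit is physically at $j$, and we release it with probability equal to the prescribed quantile. A unit is not offered to customers until it is released.

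By memorylessness, the clock of each nonempty lane rings at rate $1/\tau_{ij}$. So the record follows the Markov chain of the new instance and earns the same reward. Theorem~\ref{thm:main} now gives the ratio $(1-c/100)/(2-c)\ge1/2+c/5$.
\end{proof}

\section{Limits of Efficient Approximation}\label{sec:hard}

Algorithm~\ref{alg} certifies its policy with the number $\val$, and so it also approximates $\opt_m$. We show that no such guarantee can approach $1$. We use the following known fact~\cite{AK,BK}. There is a constant $\beta\in(0,1)$ for which it is NP-hard to distinguish two cases, given an integer $k$ and a graph with $M$ edges, maximum degree three and no isolated vertices: the graph has a vertex cover of size $k$, or all its vertex covers have size at least $k+\beta M$.

\begin{theorem}[no approximation scheme]\label{thm:hard}
There is a constant $c'>0$ such that approximating $\opt_m$ within a factor $1-c'$ is NP-hard, even for throughput without travel times.
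\end{theorem}
\begin{proof}
Let $\nu=\beta/200$. Create a hub $o$, a node for each vertex $u$, and a node for each edge $e$ of the graph. The arcs have rates $\phi_{ou}=1$, $\phi_{ue}=1/\nu$ for $u\in e$, and $\phi_{eo}=\nu$. There are $m=M+k$ units. The three layers of arcs carry equal flow, so the throughput of a policy is
\[
3\nu(M-\ell),\qquad\text{where }\ell=\sum_e\EE[1-q_{eo}(X)].
\]

\emph{A small cover exists.} Take a cover of size $k$, and assign each edge to a vertex that covers it. Place one unit on each edge node and each cover vertex. Admit all rides to the hub, and admit a ride from the hub exactly when it goes to an empty cover vertex. Admit a ride from $u$ to $e$ exactly when $e$ is empty and assigned to $u$. Only the hub ever holds several units, and it is nonempty whenever an edge node or a cover vertex is empty. Take a stationary distribution on these states.

Let $e$ be assigned to $u$. The flow through an edge node is at most $\nu$. Hence $\PP[u\text{ empty}]\le3\nu$ and $\PP[e\text{ empty},u\text{ occupied}]\le\nu^2$. In particular, $\PP[e\text{ empty}]\le4\nu$. So the event that two given edge nodes are both empty is entered, and therefore left, with flux at most $8\nu^2$.

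The event that $e$ and $u$ are both empty is left at rate $1$. It is entered in two ways. First, $e$ may lose its unit while $u$ is empty, with flux at most $3\nu^2$. Second, $u$ may refill one of its at most two other edges while $e$ is empty, with flux at most $16\nu^2$. The event thus has probability at most $19\nu^2$. It follows that $\PP[e\text{ empty}]\le20\nu^2$, and
\[
\ell\le20\nu^2M=\nu\beta M/10 .
\]

\emph{All covers are large.} Consider any policy and any of its stationary distributions. Suppose both endpoints of an edge are empty. Call its node \emph{exposed} if it holds exactly one unit, and \emph{stranded} if it holds none.

Consider a state with $h$ empty edge nodes. The occupied vertex nodes and the edge nodes with at least two units together number at most $m-(M-h)=k+h$. We obtain a vertex cover by taking the occupied vertices and one endpoint of each edge whose node is empty, exposed, or holds at least two units. So at least $\beta M-2h$ edge nodes are exposed.

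The mean of $h$ is at most $\ell$. Exposed nodes therefore become stranded with total flux at least $\nu(\beta M-3\ell)$. A stranded node stays stranded until an endpoint is refilled, which happens at rate at most $2$. The mean number of stranded nodes is at most $\ell$. Flux balance gives $\nu(\beta M-3\ell)\le2\ell$, and so
\[
\ell\ge\nu\beta M/5 .
\]

The optimal throughput is thus at least $3\nu M(1-\nu\beta/10)$ in the first case and at most $3\nu M(1-\nu\beta/5)$ in the second.
\end{proof}

\section{Conclusions}

The tight bound for static prices is not the limit of efficient pricing. A state-dependent policy shrinks the term $d-1$ in \eqref{eq:static} by a constant factor for every fleet size and every network, while an approximation scheme for the optimal value does not exist unless $\mathrm P=\mathrm{NP}$.

We have not determined the best achievable ratio, and the constants in Theorems~\ref{thm:main} and~\ref{thm:hard} leave a wide gap. Our hard instances have $m<n$, so it remains open whether the loss can be made $o(n/m)$ for large fleets. With travel times, we improve only the universal constant, and only for exponential distributions. Finally, as in~\cite{BFL,ES}, our guarantees concern the steady state, and we do not bound the time needed to reach it.

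\appendix

\section{Irreducibility and Numerical Precision}\label{app:irr}

The proof of Theorem~\ref{thm:main} gives a ratio that exceeds the stated one by a factor $1+\Omega(1/m)$. We use this margin to make the chain irreducible and the quantiles rational, and we lower $\val$ accordingly. Below, $\iota>0$ is a sufficiently small number with polynomially many bits.

In Step 1, mix the optimal stationary probabilities and fluxes with those of the policy that admits everybody, giving the latter weight $\iota$. In Steps 3 and 6, replace the vector $a$ that defines the static policy by $(1-\iota)a+\iota(d/n)\one\in\mathcal A$. This changes the bound of Lemma~\ref{lem:static} by a factor $1-O(\iota)$. In Step 5, $b$ is already positive. So in Steps 3, 5 and 6, all the ratios $r_i(y)$ are now positive.

By strong connectivity, some circulation $f^0$ is positive on every arc. Scale it down until it is feasible for every program $\Phi(r(y))$, with reward at least $-z$. The proof of Lemma~\ref{lem:pull} needs only a feasible circulation $f^y$ of sufficient reward for each $y$, so we may replace $f^y$ by $(1-\iota)f^y+\iota f^0$. By concavity, this costs a factor $1-O(\iota)$. Every possible ride now has positive rate, so the chain is irreducible.

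In Step 5, we compute $f^y$ exactly for the rational vector $(\one-v(y),b)\le r(y)$. The only irrational numbers left are the factors $r_i(y)$ in the quantiles $f^y_{ij}/(r_i(y)\phi_{ij})$. Round the quantiles down, by a factor no smaller than $e^{-\iota}$. By the Markov chain tree formula, each stationary probability changes by a factor within $e^{\pm\iota|\cS_{n,m}|}$. Since $\log|\cS_{n,m}|\le m+n$, polynomially many bits suffice.

\section{Auxiliary Lemma}\label{app:mgf}

\begin{lemma}\label{lem:mgf}
Let $G_1,\dots,G_k$ be independent geometric variables on $\mathbb N_0$ with variance $\sigma^2\ge2$, and let $\Lambda$ be an $\ell$-Lipschitz function of them. For $|t|\le1/2$,
\[
\EE\exp\Big(\frac t{\ell\sigma}(\Lambda-\EE\Lambda)\Big)\le e^{2kt^2}.
\]
\end{lemma}
\begin{proof}
Reveal the variables one at a time. Given the past, the $i$th martingale difference has the form $h(G_i)-\EE h(G_i)$ for an $\ell$-Lipschitz function $h$. Let $\hat G_i$ be an independent copy of $G_i$, and let $s=t/\sigma$. By Jensen's inequality and symmetry,
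\[
\EE\,e^{s(h(G_i)-\EE h(G_i))/\ell}\le\EE\cosh\big(s(G_i-\hat G_i)\big)=\frac1{1-2\sigma^2(\cosh s-1)}\le\frac1{1-1.1t^2}\le e^{2t^2}.
\]
The equality follows from the moment generating function of the geometric distribution. Multiplying the $k$ bounds proves the lemma.
\end{proof}

\end{document}
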